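\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Existence of spectral bounds for the operator pencil\\ of an elliptic system at a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Strip}{\mathcal{S}}
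\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the form $r^\lambda v$ to second-order elliptic systems with constant, real, symmetric coefficients are studied at the apex of a three-dimensional pyramid. Finite energy means $\Re\lambda>-\frac12$, and it is determined when a better bound holds independently of the system. For Dirichlet or Neumann boundary conditions, this is the case if and only if the cross-section is star-shaped. For mixed boundary conditions on a convex cone, it is the case if and only if the boundary condition changes only twice around the vertex. The bound is then $\Re\lambda\geq0$. In all other cases, every number in $[-\frac12,0]$ is a limit of exponents. Exponents with real part arbitrarily close to $-\frac12$ also occur in homogeneous anisotropic elasticity, for each of the three boundary conditions. In particular, the displacement of a convex polyhedron with clamped and free faces can be unbounded under a smooth load, and there is no $p>2$ for which it always belongs to $W^{1,p}$.
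\end{abstract}

\section{Introduction}
Near a vertex of a three-dimensional polyhedron, the regularity of a solution to an elliptic boundary value problem is limited by the homogeneous solutions
\begin{align}\label{hom}
u=r^\lambda v(\omega),\qquad r=|x|,\quad \omega=x/r,
\end{align}
of a model problem in the tangent cone. The exponents $\lambda$ are the eigenvalues of an operator pencil $\cA(\lambda)$, and they are symmetric about the line $\Re\lambda=-\frac12$ (see \cite{Dau}, \cite{KMR}, \cite{MR}). A nonconstant solution (\ref{hom}) has finite energy near the vertex if $\Re\lambda>-\frac12$. It is unbounded if $\Re\lambda<0$, and it fails to be in $W^{1,p}$ if $\Re\lambda\le1-\frac3p$. The first question about a vertex is therefore whether there are eigenvalues in the strip
\[
\Strip:=\{\lambda\in\CC:-1<\Re\lambda<0\}.
\]

For plane angles, and hence for edges, there are bounds on the exponents which do not depend on the coefficients. For a class of systems with mixed boundary conditions, Tsopanopoulos \cite{Tso} proved $|\Re\lambda|\ge\frac12$ in convex angles and $|\Re\lambda|\geq\frac14$ in all angles. That paper is motivated by three-dimensional elasticity, where one would like to have $u\in W^{1,p}$ with $p>3$, and it leaves vertices open. For scalar equations, $p>3$ holds for a range of polyhedral model problems \cite{HKR}. For general systems, one has some $p>2$ which depends on the data \cite{HMW}. More is known under additional assumptions. For the isotropic Lam\'e system with Dirichlet boundary conditions, $\Strip$ is free of eigenvalues in every cone (\cite{MP}, \cite{KMR}). Kozlov and Maz'ya \cite{KM88}, \cite{KM92} proved the same for general symmetric systems with Dirichlet or Neumann boundary conditions, provided that the cone lies above a Lipschitz graph. For mixed boundary conditions, Nicaise \cite{Nic} obtained $p>3$ for the Lam\'e system, and Ebmeyer \cite{Ebm} obtained $H^{3/2-\eps}$-regularity for nonlinear systems, both under geometric conditions. On the other hand, unbounded solutions are classical for discontinuous coefficients \cite{DG}, and for complex coefficients in higher dimensions \cite{MNP}. To our knowledge, it was not known whether the geometric conditions are needed for real symmetric constant coefficients in three dimensions, nor whether a weaker bound, like the bound $\frac14$ for angles, holds without them.\medskip

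This work answers both questions for cones over a polygon $G$. We call a vertex \textit{exceptional} in the following two situations:
\begin{enumerate}[label=\roman*)]
\item The boundary conditions are Dirichlet or Neumann, and $\clos(G)$ is not star-shaped.
\item The boundary conditions are mixed, $G$ is convex, and the boundary condition changes at least four times along $\partial G$.
\end{enumerate}
At \textit{every} exceptional vertex, each point of $[-1,0]$ is a limit of eigenvalues of formally positive systems. At all other vertices with pure boundary conditions, and at all other convex vertices, no such system has an eigenvalue in $\Strip$ (Theorems \ref{mainpure} and \ref{mainmixed}). Thus there is no intermediate case. The simplest exceptional vertex is the apex of a square pyramid with Dirichlet conditions on two opposite faces.

The same loss of regularity occurs in linear elasticity with a constant, positive definite elasticity tensor. For each of the three boundary conditions, we construct pyramids and materials with $\Re\lambda$ arbitrarily close to $-\frac12$ (Theorem \ref{mainelast}). In the mixed case, the pyramid is convex with five lateral faces, and the material has cubic symmetry. Consequently, for any given $p>2$ and $q>6$, there are examples in which a smooth load produces a displacement outside $W^{1,p}$ and outside $L^q$ (Theorem \ref{mainload}). So the dependence of $p$ on the data in results like \cite{HMW} cannot be removed, even for homogeneous convex polyhedra.\medskip

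The statements about non-exceptional vertices are essentially known from the works cited above, and a short proof is included to cover the borderline geometries. The converse statements and the results on elasticity are the new contribution. In the classification, the number of equations is not fixed. It does not cover cones which are not contained in a half-space, or mixed boundary conditions on nonconvex cones.

\subsection*{Structure of the paper}
In Section \ref{secmodel}, the operator pencil is introduced, and eigenvalues in $\Strip$ are excluded if the boundary conditions are compatible with a translation.\smallskip

In Section \ref{secpure}, systems with a large parameter are used to reduce the Dirichlet and the Neumann problem to the zeros of a determinant (Prop.~\ref{reduce}). The underlying solutions are matrix powers $(x_3\Id+x_1N_1+x_2N_2)^\lambda$, analogous to those used in \cite{Tso} for angles. If the determinant cannot be made to vanish at a given $\lambda$, a separation argument yields a nonzero distribution supported in the set of star centers of $G$ (Lemma \ref{poly}).\smallskip

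In Section \ref{secmixed}, mixed boundary conditions are treated in the half-space, which is a limit of linear images of any convex cone. We construct a nonlocal boundary operator with a prescribed eigenvalue (Lemma \ref{symbol}) and then approximate it by means of Dirichlet-to-Neumann maps of differential systems (Lemma \ref{realize}).\smallskip

Section \ref{secelast} contains the examples from elasticity. The main results are stated and proved in Section \ref{secmain}, and open cases are listed in Section \ref{secsummary}. Appendix \ref{appdet} locates a zero of an explicit determinant.

\section{Notation and prerequisites}
We write $x=(x',x_3)\in\RR^3$, and $B_R$ for the ball of radius $R$ around the origin. The closure of a set is denoted by $\clos$, complex conjugation by a bar, and the adjoint by $*$. The product $a\cdot b=\sum a_jb_j$ and all dual pairings are bilinear. An operator $T:X\to X'$ is identified with the bilinear form $T(v,w)$, and likewise for matrices. Throughout,
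\[
\lambda':=-1-\lambda,\qquad \kappa:=\lambda-1,\qquad \kappa':=\lambda'-1 .
\]
A \textit{polygon} is a bounded, connected Lipschitz domain $G\subset\RR^2$ whose boundary consists of finitely many segments. The norm of $H^m(G)$, $m\in\mathbb Z$, is $\|\cdot\|_m$. We use the inequality of Ne\v{c}as (\cite{Nec}, see also \cite{AG}), which holds in bounded Lipschitz domains:
\begin{align}\label{necas}
\|z\|_m\le C\big(\|\nabla z\|_{m-1}+\|z\|_{m-1}\big).
\end{align}

A \textit{Fredholm family} is a holomorphic family $T(\lambda)$ of Fredholm operators of index zero between Hilbert spaces. Its \textit{eigenvalues} are the points at which it is not invertible. On a connected domain, they are isolated unless every point is an eigenvalue. The following is a weak form of the operator Rouch\'e theorem \cite{GS}.

\begin{lemma}\label{stable}
Let $\lambda_*$ be an isolated eigenvalue of a Fredholm family $T$. If holomorphic families $T_\mu$ converge to $T$ uniformly near $\lambda_*$ as $\mu\to0$, then $T_\mu$ has eigenvalues which converge to $\lambda_*$.
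\end{lemma}
\begin{proof}
On a small circle around $\lambda_*$, the inverses $T_\mu^{-1}$ are uniformly bounded for small $\mu$. Assume that, along a sequence $\mu\to0$, the circle encloses no eigenvalue of $T_\mu$. Then $T_\mu(\lambda_*)^{-1}$ is bounded by the maximum principle, so $T(\lambda_*)$ is invertible, a contradiction.
\end{proof}

\section{The model problem}\label{secmodel}
The domain $\cK$ is either the cone over a polygon $G$,
\[
\cK_G:=\{x\in\RR^3: x_3>0,\ x'/x_3\in G\},
\]
or the half-space $\RR^3_+=\{x_3>0\}$. The Dirichlet boundary $\Gamma_D$ is a union of faces of $\cK_G$, resp.\ a finite union of sectors in $\partial\RR^3_+$. The boundary conditions are called Dirichlet if $\Gamma_D$ is the whole boundary, Neumann if $\Gamma_D=\emptyset$, and mixed otherwise.

\subsection{Ellipticity}
\begin{definition}
A \textit{system} of size $\ell$ is a real symmetric bilinear form $A$ on $\RR^{\ell\times3}$. It is determined by its energy density $A[u]:=A(\nabla u,\nabla\bar u)$. We call $A$
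\begin{enumerate}[label=\roman*)]
\item \textit{formally positive} if it is positive definite,
\item an \textit{elasticity tensor} if $\ell=3$ and $A[u]$ is a positive definite quadratic form of the strain $e(u)=\frac12(\nabla u+\nabla u^T)$.
\end{enumerate}
In both cases, $A$ is called \textit{admissible}.
\end{definition}

The \textit{model problem} is to find $u\neq0$ in $H^1_{\rm loc}(\clos(\cK)\setminus\{0\})^\ell$, homogeneous of degree $\lambda$ and vanishing on $\Gamma_D$, such that
\begin{align}\label{weak}
\int_\cK A(\nabla u,\nabla\psi)\,dx=0
\end{align}
for all $\psi\in H^1(\cK)^\ell$ which vanish on $\Gamma_D$, near $0$ and near infinity. A linear change of the variable $x$ preserves formal positivity and the exponents $\lambda$.

\subsection{The operator pencil}
Let $\Sigma=\cK\cap\mathbb S^2$, and let $X\subset H^1(\Sigma)^\ell$ consist of the functions vanishing on $\Gamma_D$. The operator pencil $\cA(\lambda):X\to X'$ is defined by
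\begin{align}\label{pencil}
\cA(\lambda)(v,w):=\int_\Sigma A\big(\nabla(r^\lambda v),\nabla(r^{\lambda'}w)\big)\,d\omega .
\end{align}
The function $r^\lambda v$ satisfies (\ref{weak}) if and only if $\cA(\lambda)v=0$, see \cite{KMR}. Let $A$ be admissible. For $\Re\lambda=-\frac12$, we have $\cA(\lambda)(v,\bar v)=\int_\Sigma A[r^\lambda v]$. This vanishes only for $v=0$, so it is coercive by Korn's inequality and compactness. Moreover, $\cA(\lambda)-\cA(-\frac12)$ is compact. Thus $\cA$ is a Fredholm family with isolated eigenvalues, none of which lies on $\Re\lambda=-\frac12$. Since $\cA(\lambda)(v,w)=\cA(\lambda')(w,v)$, the eigenvalues come in pairs $\lambda,\lambda'$.

The integrand in (\ref{pencil}) is homogeneous of degree $-3$. For $\cK=\cK_G$, the integral may therefore be taken over $G\times\{1\}$ instead of $\Sigma$. In this case, we identify a homogeneous function of degree $d$ with its restriction to $G\times\{1\}$, a function of $y\in G$. Then $\partial_3$ acts as $d-y\cdot\nabla_y$.

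\subsection{Boundary conditions compatible with a translation}
The next result is a variant of results in \cite{KM88}, \cite{KM92} and \cite{Nic}. The proof uses one-sided translations as in \cite{Sav} and \cite{Ebm}.

\begin{proposition}\label{translate}
Let $\widehat\cK\supset\cK$ be an open cone such that $\partial\cK\cap\widehat\cK=\Gamma_D$ up to edges. Assume that there is $h\ne0$ such that $x\mapsto x+th$ maps each of the sets $\widehat\cK$ and $\widehat\cK\setminus\cK$ into itself for all $t>0$. Then no admissible system has an eigenvalue in $\Strip$. If $h$ is transversal to a face in $\Gamma_D$, then there is none in $\clos(\Strip)$.
\end{proposition}
\begin{proof}
By symmetry, it suffices to consider a solution $u$ with $-\frac12<\Re\lambda\le0$. Extend it by zero to $\widehat\cK$. Then $u\in H^1(\widehat\cK\cap B_R)$ for all $R$, and by Hardy's inequality the test functions in (\ref{weak}) need not vanish near $0$. Put $u_t=u(\cdot+th)$ and $w=u_t-u$ for $0<t\leq1$. These functions vanish on $\widehat\cK\setminus\cK$. Let $\chi\in C_0^\infty(\RR^3)$ be real with $\chi=1$ on $B_1$. With integrals over $\widehat\cK$, we have
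\[
\int\chi^2A[w]=\int\chi^2\big(A[u_t]-A[u]\big)-2\Re\int\chi^2A(\nabla u,\nabla\bar w).
\]
The first term on the right is at most $Ct$, because $\widehat\cK+th\subset\widehat\cK$. Testing (\ref{weak}) with $\chi^2\bar w$ bounds the second by $C\|w\|_{L^2(\widehat\cK\cap\operatorname{supp}\chi)}\le Ct$. By homogeneity, with $R=1/t$,
\begin{align}\label{layer}
\int_{\widehat\cK\cap B_R}A[u_1-u]\le CR^{2\Re\lambda}\qquad\text{for }R\geq1 .
\end{align}

\textbf{Case 1:} $\Re\lambda<0$. Then $A[u_1-u]=0$, so $A[u]$ is periodic with period $h$. Hence $I(R):=\int_{\widehat\cK\cap B_R}A[u]\geq cR\,I(1)$ for large $R$. But $I(R)=R^{2\Re\lambda+1}I(1)$. Thus $A[u]=0$, so $u$ is affine, and $u=0$.

\textbf{Case 2:} $\Re\lambda=0$. Let $\Gamma$ be a closed sector in the interior of a Dirichlet face transversal to $h$. For $x\in\Gamma$ with $|x|\geq R_0$ large and $0<\theta<1$, we have $u_1(x-\theta h)=0$. Also $A[u](x-\theta h)=A[u](x)+O(|x|^{-3})$, since $u$ is smooth up to the open face. By (\ref{layer}), $A[u]$ is integrable over $\Gamma\setminus B_{R_0}$. Being homogeneous of degree $-2$, it vanishes on $\Gamma$. There $\nabla u$ has rank at most one, so $\nabla u=0$. The extension of $u$ by zero therefore solves the system across $\Gamma$. It is analytic there, and $u=0$ follows.
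\end{proof}

\section{Analysis of the model problem with Dirichlet and Neumann boundary conditions}\label{secpure}
In this section, $\cK=\cK_G$.

\subsection{Reduction to a matrix}
\begin{lemma}\label{abstractred}
Let $T_0,T_1:X\to X'$ depend holomorphically on $\lambda\in\Strip$, where $T_0$ is a Fredholm family with $T_0(\lambda)(v,w)=T_0(\lambda')(w,v)$. Let $\Phi(\lambda):\CC^k\to X$ be holomorphic and injective, with $T_0(\lambda)\Phi(\lambda)=0$ and $\ker T_0(-\frac12)=\ran\Phi(-\frac12)$. Define
\[
M(\lambda)(c,c'):=T_1(\lambda)\big(\Phi(\lambda)c,\Phi(\lambda')c'\big).
\]
Then every isolated zero $\lambda_*$ of $\det M$ is a limit of eigenvalues of $T_0+\mu T_1$ as $\mu\to0$.
\end{lemma}
\begin{proof}
Choose a closed subspace $X_0$ which is complementary to $\ran\Phi(\lambda)$ for $\lambda=\lambda_*,\lambda_*',-\frac12$. The restriction $T_{00}$ of the form $T_0$ to $X_0\times X_0$ is a Fredholm family. It is invertible at $-\frac12$, hence in a punctured neighborhood of $\lambda_*$. Near $\lambda_*$, decompose the first argument of the forms according to $\ran\Phi(\lambda)\oplus X_0$, and the second according to $\ran\Phi(\lambda')\oplus X_0$. Then
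\[
\begin{pmatrix}\mu^{-1}&0\\0&1\end{pmatrix}(T_0+\mu T_1)=\begin{pmatrix}M&*\\0&T_{00}\end{pmatrix}+O(\mu).
\]
The triangular family has the isolated eigenvalue $\lambda_*$, and Lemma \ref{stable} applies.
\end{proof}

Let $\cD=\sum_jD_j\partial_j$ with constant real matrices $D_j$, and put $\cD^T:=\sum_jD_j^T\partial_j$. A \textit{basis of modes} for $\cD$ is a matrix function $\Phi_d$, smooth on $\clos(G)$ and holomorphic in $d$ for $\Re d<0$, whose columns are a basis of the solutions to $\cD z=0$ in $\cK_G$ that are homogeneous of degree $d$.

\begin{proposition}\label{reduce}
Let $\Phi_d$ be a basis of modes for $\cD$.
\begin{enumerate}[label=\roman*)]
\item Assume $\|u\|_1\le C(\|\cD u\|_0+\|u\|_0)$ for all $u$ of degree $-\frac12$. For a system $A_1$, put
\[
M(\lambda)(c,c')=\int_GA_1(\nabla\Phi_\lambda c,\nabla\Phi_{\lambda'}c')\,dy .
\]
Then every isolated zero of $\det M$ in $\Strip$ is a limit, as $\mu\to0_+$, of Neumann eigenvalues of the systems $|\cD u|^2+\mu A_1[u]$.
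\item Assume $\|\sigma\|_0\le C(\|\cD\sigma\|_{-1}+\|\sigma\|_{-1})$ for all $\sigma$ of degree $-\frac32$. For a real positive definite matrix $B$, put
\[
M(\lambda)(c,c')=\int_GB\,\Phi_\kappa c\cdot\Phi_{\kappa'}c'\,dy .
\]
Let $A_0$ be admissible. Then every isolated zero of $\det M$ in $\Strip$ is a limit, as $\mu\to0_+$, of Dirichlet eigenvalues of the systems $A_0[u]+\mu^{-1}|B^{-1/2}\cD^Tu|^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) Apply Lemma \ref{abstractred} to the pencils $T_0$ of $|\cD u|^2$ and $T_1$ of $A_1$. By the assumed estimate, $T_0(\lambda)$ is coercive up to a compact operator.

ii) Let $X=H^1_0(G)\times L^2(G)$, with the appropriate numbers of components. Regarding $u,\sigma,u',\sigma'$ as homogeneous of the degrees $\lambda,\kappa,\lambda',\kappa'$, define
\begin{align*}
T_0(\lambda)\big((u,\sigma),(u',\sigma')\big)&=\int_G A_0(\nabla u,\nabla u')+\sigma\cdot\cD^Tu'+\cD^Tu\cdot\sigma'\,dy,\\
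T_1(\lambda)\big((u,\sigma),(u',\sigma')\big)&=-\int_GB\sigma\cdot\sigma'\,dy .
\end{align*}
On functions of degree $-2$, the operator $\partial_3$ acts as $g\mapsto-\operatorname{div}_y(yg)$. Hence $\int_G\sigma\cdot\cD^Tu'=-\langle\cD\sigma,u'\rangle$, and $T_0(\lambda)$ annihilates $(0,\Phi_\kappa c)$. At $\lambda=-\frac12$, the Dirichlet pencil $\cA_0$ of $A_0$ is coercive. Eliminating $u$ leaves the form $-\langle\cD\sigma',\cA_0^{-1}\cD\sigma\rangle$ on $L^2(G)$, whose negative is coercive up to a compact operator by the assumed estimate. So $T_0(-\frac12)$ is Fredholm of index zero with kernel $\{0\}\times\ker\cD$. Since $T_0(\lambda)-T_0(-\frac12)$ is compact, Lemma \ref{abstractred} applies. Finally, a nonzero element of $\ker(T_0+\mu T_1)$ satisfies $\sigma=(\mu B)^{-1}\cD^Tu$. Hence $u\ne0$, and $u$ solves the model problem for the stated system.
\end{proof}

\subsection{Systems generated by polynomials}
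Let $\cP$ be the space of real polynomials on $\RR^2$, and $\cP_n$ the subspace of degree at most $n$. Let $J_d$ be the operator which multiplies the homogeneous part of degree $j$ of a polynomial by $d(d-1)\cdots(d-j+1)$. It is invertible for $\Re d<0$.

\begin{lemma}\label{polysystem}
Let $\lambda\in(-1,0)$. Assume that there are $m\in\mathbb N$ and $0\ne p\in\cP^m$ such that
\begin{align}\label{orth}
\int_GJ_\kappa p\cdot J_{\kappa'}\partial^\gamma p\,dy=0\qquad\text{for all multi-indices }\gamma\in\mathbb N_0^2 .
\end{align}
Then $\lambda$ is a limit of eigenvalues of formally positive systems, for Dirichlet as well as for Neumann boundary conditions.
\end{lemma}
\begin{proof}
Identify the span of all $\partial^\gamma p$ with $\RR^k$. On this space, the two partial derivatives act as commuting nilpotent real matrices $N_1,N_2$. Put
\[
Z=x_3\Id+x_1N_1+x_2N_2,\qquad \cD=(\cD_1,\cD_2),\quad \cD_j=\partial_j-N_j\partial_3 .
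\]
The power $Z^d$ is given by a finite binomial series, and $\cD Z^d=0$. If $z$ is homogeneous of degree $d$, Euler's identity gives $Z\partial_3z=dz-\sum_iy_i\cD_iz$ on $G$. Therefore
\[
\partial_jz=d\,N_jZ^{-1}z+\cD_jz-N_jZ^{-1}\textstyle\sum_iy_i\cD_iz,\qquad j=1,2 .
\]
If $\cD z=0$, this says that $Z^{-d}z$ is constant, so $\Phi_d=Z^d$ is a basis of modes. The same identity gives the estimate in Prop.~\ref{reduce} i) and, with (\ref{necas}), the one in ii). Choose $A_1[u]=|B^{1/2}\partial_3u|^2$ and $A_0[u]=|\nabla u|^2$. Then both systems in Prop.~\ref{reduce} are formally positive. Up to the factor $\lambda\lambda'$, both lead to the matrix
\[
M_B(\lambda)(c,c')=\int_GB\,Z^\kappa c\cdot Z^{\kappa'}c'\,dy .
\]
Let $B_0$ be the positive semi-definite form $(c,c')\mapsto c(0)\cdot c'(0)$, where $c,c'$ are regarded as polynomials. By Taylor's formula, the polynomial $Z^dc$ has the value $(J_dc)(y)$ at $0$. Thus $M_{B_0}(\lambda)(c,c')=\int_GJ_\kappa c\cdot J_{\kappa'}c'$. This matrix is positive definite at $-\frac12$, and it is singular at the given $\lambda$ by (\ref{orth}). By Hurwitz's theorem, $\det M_B$ has an isolated zero nearby if $B=B_0+\eps\Id$ and $\eps>0$ is small. Now apply Prop.~\ref{reduce}.
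\end{proof}

\begin{example}
Let $p=y_2+ty_1^2$ with $t\neq0$, and $\lambda=-\frac12-s$. Denote by $f$ and $g$ the components of $y_2$ and $y_1^2$ orthogonal to $1$ and $y_1$ in $L^2(G)$. Then $\det M_{B_0}(\lambda)=0$ means $\|f-\frac52tg\|_0=|st|\,\|g\|_0$. If $G$ is a thin neighborhood of an arc of the parabola $y_2=\frac52ty_1^2$, this equation has a solution $s$ close to $0$.
\end{example}

\subsection{Cross-sections which are not star-shaped}
\begin{lemma}\label{poly}
Assume that $0\in G$ and that $\clos(G)$ is not star-shaped with respect to any point. Let $\lambda=-\frac12-s$ with $0<s<\frac12$. Then there are $m$ and $0\neq p\in\cP^m$ satisfying (\ref{orth}).
\end{lemma}
\begin{proof}
Here $\kappa=-\frac32-s$ and $\kappa'=-\frac32+s$. Assume that no such $p$ exists.\medskip

\textbf{Claim 1:} There is a real formal power series $a(\xi)$ with $a(0)=1$ such that the operator $R:=J_{\kappa'}a(\partial)J_\kappa^{-1}$ satisfies
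\begin{align}\label{Rbound}
|Rq(y)|\le C_y(1+n)^4\sup_G|q|\qquad\text{for all }n,\ q\in\cP_n,\ y\in G .
\end{align}

Fix $n$, and consider the vectors $\big(\int_GJ_\kappa p\;J_{\kappa'}\partial^\gamma p\big)_{|\gamma|\le n}$, where $p$ runs through the unit sphere of $\cP_n$. Their convex hull is compact. It does not contain $0$, since a vanishing convex combination with weights $\theta_j$ would give the solution $(\sqrt{\theta_j}\,p_j)_j$ of (\ref{orth}). By separation, there is a polynomial $a_n$ such that $R_n:=J_{\kappa'}a_n(\partial)J_\kappa^{-1}$ satisfies
\begin{align}\label{accretive}
\int_Gq\,R_nq\,dy>0\qquad\text{for }0\ne q\in\cP_n .
\end{align}
Taking $q=1$ shows $a_n(0)>0$, and we normalize $a_n(0)=1$. For $q\in\cP_j$ we then have $R_nq-t_jq\in\cP_{j-1}$, where $t_j=\prod_{i=0}^{j-1}\frac{\kappa'-i}{\kappa-i}\in(0,1]$. Orthonormalize the monomials in $L^2(G)$, in the order of increasing degree. In this basis, $R_n$ is triangular with diagonal entries $t_j$. By (\ref{accretive}), all its entries have modulus at most $2$. A diagonal subsequence of $(a_n)$ therefore converges coefficientwise to a series $a$, and
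\[
\|Rq\|_0\le2\dim\cP_n\,\|q\|_0\qquad\text{for }q\in\cP_n .
\]
Expansion in Legendre polynomials on a small square around $y$ gives $|f(y)|\le C_y(1+n)^2\|f\|_0$ for $f\in\cP_n$. This proves Claim 1.\medskip

Next, we represent $R$ by averages along segments. For $z\in\RR^2$ and smooth $q$, put
\[
R_zq(y):=c_s\int_0^1\tau^{2s-1}(1-\tau)^{\frac12-s}\,q\big(y+\tau(z-y)\big)\,d\tau,
\]
with $c_s>0$ such that $R_z1=1$. For small $\xi$, we have $J_de^{\xi\cdot y}=(1+\xi\cdot y)^d$, and Euler's beta integral gives
\[
R_z(1+\xi\cdot y)^\kappa=(1+\xi\cdot z)^{-2s}(1+\xi\cdot y)^{\kappa'} .
\]
Comparing Taylor coefficients in $\xi$, we get $R_z=J_{\kappa'}(1+z\cdot\partial)^{-2s}J_\kappa^{-1}$ on $\cP$. Since $\binom{-2s}{j}\ne0$ for all $j$, there is a unique linear functional $\nu$ on $\cP$ such that $a(\xi)=\nu_z\big((1+\xi\cdot z)^{-2s}\big)$ as formal series. The subscript indicates the variable in which $\nu$ acts. Thus
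\[
\nu(1)=1,\qquad Rq(y)=\nu_z\big(R_zq(y)\big)\quad\text{for }q\in\cP .
\]

\textbf{Claim 2:} $\nu$ extends to a compactly supported distribution, and
\begin{align}\label{vanish}
\nu_z\big(R_zq(y)\big)=0\qquad\text{for }y\in G,\ q\in C_0^\infty(\RR^2\setminus\clos(G)).
\end{align}

Let $Q\supset G$ be a closed square. If $q\in\cP$ is homogeneous of degree $j$, then $R_zq(0)=b_jq(z)$, where
\[
\frac1{b_j}=c\,\frac{\Gamma(j+s+\frac32)}{\Gamma(j+2s)}=c'(j+2s)(j+2s+1)\int_0^1\tau^{j+s+\frac12}(1-\tau)^{s-\frac12}\,d\tau
\]
with $c,c'$ independent of $j$. So for every $q\in\cP$ we have $\nu(q)=R\tilde q(0)$, where
\[
\tilde q(y)=c'(y\cdot\nabla+2s)(y\cdot\nabla+2s+1)\int_0^1q(\tau y)\,\tau^{s+\frac12}(1-\tau)^{s-\frac12}\,d\tau .
\]
By Jackson's theorem, the best uniform approximation of $\tilde q$ on $Q$ from $\cP_{2^j}$ has an error of at most $C2^{-5j}\|\tilde q\|_{C^5(Q)}$. Applying (\ref{Rbound}) to the differences of consecutive approximations and summing, we obtain
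\[
|\nu(q)|\le C\|\tilde q\|_{C^5(Q)}\le C\|q\|_{C^7(Q)} .
\]
Hence $\nu$ extends to a distribution supported in $Q$. For $q$ as in (\ref{vanish}), choose $q_n\in\cP_n$ with $\|q-q_n\|_{C^7(Q)}=O(n^{-5})$. Then $Rq_n(y)\to\nu_z(R_zq(y))$, while $Rq_n(y)\to0$ by (\ref{Rbound}). This proves Claim 2.\medskip

\textbf{Claim 3:} $\nu=0$.

Let $z_0\in\RR^2$. As $\clos(G)$ is not star-shaped with respect to $z_0$, there are $y_0\in G$ and $w_0\notin\clos(G)$ such that $w_0$ lies on the open segment from $y_0$ to $z_0$. Let $\nu^\eps\in C_0^\infty(\RR^2)$ be a mollification of $\nu$. Since $R_{z+b}q(y)=R_z[q(\cdot+b)](y-b)$, the identity (\ref{vanish}) also holds for $\nu^\eps$ if $\eps$ is small, $y$ is near $y_0$, and $q$ is supported near $w_0$. The neighborhoods do not depend on $\eps$. Letting $q$ tend to the Dirac mass at $w_0$ gives
\[
\int_0^1\tau^{2s-3}(1-\tau)^{\frac12-s}\,\nu^\eps\Big(y+\frac{w_0-y}\tau\Big)\,d\tau=0 .
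\]
Write $y=w_0-\rho\theta$ with $|\theta|=1$, and substitute $\tau=\rho/(\rho+t)$. Then
\[
\int_0^\infty(\rho+t)^{\frac12-s}\,t^{\frac12-s}\,\nu^\eps(w_0+t\theta)\,dt=0
\]
for all $(\rho,\theta)$ near the pair $(\rho_0,\theta_0)$ belonging to $y_0$. We differentiate repeatedly in $\rho$ and use that $\frac12-s$ is not an integer. It follows that the integrand at $\rho_0$, which has bounded support, is orthogonal to all polynomials in $(\rho_0+t)^{-1}$. By the Weierstrass theorem, $\nu^\eps(w_0+t\theta)=0$ for all $t>0$ and all $\theta$ near $\theta_0$. These points cover a neighborhood of $z_0$ which does not depend on $\eps$. This proves Claim 3, which contradicts $\nu(1)=1$.
\end{proof}

\section{Analysis of the model problem with mixed boundary conditions}\label{secmixed}
In this section, $\cK=\RR^3_+$, and $\Gamma_D$ is the cone over a finite union of open arcs $D\subset\mathbb S^1$. We assume that there are nonempty open arcs $I_D$ and $I_N$ with
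\begin{align}\label{alternate}
I_D\cup(-I_D)\subset D,\qquad I_N\cup(-I_N)\subset\mathbb S^1\setminus D .
\end{align}

\subsection{A pencil on the circle}
For $-2<\Re d<0$, the unitary Fourier transform of a homogeneous function $|x'|^dv$ on $\RR^2$ has the form $|\xi|^{-2-d}\cF_dv$, where $\cF_d$ acts on functions on $\mathbb S^1$. The classical formula is $\cF_de^{in\varphi}=c_n(d)e^{in\varphi}$ with
\[
c_n(d)=(-i)^{|n|}\,2^{d+1}\frac{\Gamma\big(\frac{|n|+d+2}2\big)}{\Gamma\big(\frac{|n|-d}2\big)}=(-i)^{|n|}|n|^{d+1}\big(1+O(|n|^{-1})\big).
\]
These numbers do not vanish, and $1/c_n(-\frac32)=\overline{c_n(-\frac12)}$.

\begin{definition}
A \textit{symbol} of size $k$ is a smooth map $\Lambda$ from $\mathbb S^1$ to the positive definite Hermitian $k\times k$ matrices. It is called \textit{real} if $\Lambda(-\xi)=\overline{\Lambda(\xi)}$. For $\lambda\in\Strip$, put
\[
\cB_\Lambda(\lambda):=\cF_{\lambda-1}^{-1}\,\Lambda\,\cF_\lambda:\ H^{1/2}(\mathbb S^1)^k\to H^{-1/2}(\mathbb S^1)^k .
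\]
The \textit{exponents} of $\Lambda$ are the eigenvalues of $\cB_\Lambda:X_D\to X_D'$, where $X_D\subset H^{1/2}(\mathbb S^1)^k$ consists of the functions vanishing on $D$.
\end{definition}

Multiplication by $\Lambda$ is bounded on $H^t(\mathbb S^1)$ for $|t|\le1$. Hence
\begin{align}\label{C1}
\|\cB_\Lambda(\lambda)\|\le C\|\Lambda\|_{C^1}
\end{align}
locally uniformly in $\Strip$, and $\cB_\Lambda$ is holomorphic. With $e^{ij\varphi}$ in place of $\Lambda$, the operator maps $e^{in\varphi}$ to $(i^{|n+j|-|n|}|n|+O(1))e^{i(n+j)\varphi}$. By (\ref{C1}) and density, $\cB_\Lambda(\lambda)-\cB_\Lambda(-\frac12)$ is therefore compact. Finally, $\cB_\Lambda(-\frac12)=\cF_{-1/2}^*\Lambda\cF_{-1/2}$ is coercive. So $\cB_\Lambda:X_D\to X_D'$ is a Fredholm family, and the exponents are isolated. By Lemma \ref{stable}, they persist under $C^1$-small perturbations of the symbol.

\subsection{Symbols with a prescribed exponent}
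We first choose the solution and then the operator. The last step of the following proof is the Fourier analogue of Sou\v{c}ek's construction \cite{Sou} of coefficients with a given singular solution.

\begin{lemma}\label{symbol}
Assume (\ref{alternate}). Every $\lambda\in(-\frac12,0)$ is an exponent of a real symbol.
\end{lemma}
\begin{proof}
Let $L$ be the real linear span of the functions $\Re\big(\cF_{\lambda-1}g\;\overline{\cF_\lambda v}\big)$, where $g\in C_0^\infty(I_D\cup-I_D)$ and $v\in C_0^\infty(I_N\cup-I_N)$ are real-valued. The real part of such a product is even, and the imaginary part is odd.\medskip

\textbf{Claim:} $L$ contains a strictly positive function.

Otherwise, by the Hahn--Banach theorem, an even probability measure $m$ on $\mathbb S^1$ annihilates $L$. Then $\int\cF_{\lambda-1}g\;\overline{\cF_\lambda v}\,dm=0$ for all $g,v$ as above, and also for complex-valued ones. Integration in polar coordinates gives
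\[
\cF_{\lambda-1}g(\xi)=\frac{\Gamma(\lambda+1)}{2\pi}\int_{\mathbb S^1}\Big(e^{i\pi\lambda'/2}(\xi\cdot\omega)_+^{\lambda'}+e^{-i\pi\lambda'/2}(-\xi\cdot\omega)_+^{\lambda'}\Big)g(\omega)\,d\omega,
\]
where $t_+^{\lambda'}$ equals $t^{\lambda'}$ for $t>0$ and $0$ otherwise. Note that $-1<\lambda'<0$. For $g_0\in C_0^\infty(I_D)$, choose $g(\omega)=e^{i\pi\lambda'/2}g_0(\omega)-e^{-i\pi\lambda'/2}g_0(-\omega)$. Then the integral equals $2i\sin(\pi\lambda')\int(\xi\cdot\omega)_+^{\lambda'}g_0(\omega)\,d\omega$. We apply Fubini's theorem and let $v$ run through a countable dense set. For almost every $\omega\in I_D$, we find that $dm_\omega:=(\xi\cdot\omega)_+^{\lambda'}dm$ is a finite measure with
\begin{align}\label{annih}
\int\overline{\cF_\lambda v}\,dm_\omega=0\qquad\text{for all }v\in C_0^\infty(I_N\cup-I_N).
\end{align}
Fix such an $\omega$ for which $m$ has no mass at the two points orthogonal to $\omega$, and rotate so that $\omega=(1,0)$. Let $\Theta$ be the extension of $m_\omega$ to $\RR^2$ which is homogeneous of degree $\lambda$, that is,
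\[
\langle\Theta,\psi\rangle=\int_{\mathbb S^1}\int_0^\infty\psi(\rho\xi)\rho^{\lambda+1}\,d\rho\,dm_\omega(\xi).
\]
If $\phi$ is a test function in the open double cone over $\pm I_N$, then $\int_0^\infty\hat\phi(\rho\xi)\rho^{\lambda+1}d\rho=\cF_\lambda v(\xi)$ for $v=\int_0^\infty\phi(\cdot/\rho)\rho^{\lambda-1}d\rho$. So by (\ref{annih}), the inverse Fourier transform $\check\Theta$ vanishes on this double cone, which meets every line $x_2=c\neq0$.

Let $\psi(x_2)$ be a test function supported close to $c\ne0$. The tempered distribution $x_1\mapsto\langle\check\Theta(x_1,\cdot),\psi\rangle$ has its spectrum in $[0,\infty)$, so it is the boundary value of a holomorphic function. It vanishes on an interval, hence identically. Thus $\check\Theta$ is supported in $\{x_2=0\}$, and $\partial_{\xi_2}^n\Theta=0$ for some $n$. By homogeneity, $\Theta=\xi_1^\lambda P(\xi_2/\xi_1)$ for $\xi_1>0$, with a polynomial $P$. Since $m_\omega$ is finite and $\lambda<0$, the polynomial is constant. As $m$ is even, we conclude
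\[
dm=c_\omega|\xi\cdot\omega|^{2\lambda+1}\,d\xi\quad\text{on }\mathbb S^1,\qquad c_\omega>0 .
\]
Since $2\lambda+1\ne0$, this cannot hold for two nonparallel $\omega$. The claim follows.\medskip

By the claim, there are real vector-valued $g$ and $v$, with supports as above, such that $\hat g:=\cF_{\lambda-1}g$ and $\hat v:=\cF_\lambda v$ satisfy $\Re(\hat v^*\hat g)>0$ on $\mathbb S^1$. Replace $g$ and $v$ by $(g,g(-\,\cdot))$ and $(v,v(-\,\cdot))$. Reflection conjugates the transforms, so now $\hat v^*\hat g$ is real and positive. Then
\[
\Lambda:=\frac{\hat g\hat g^*}{\hat v^*\hat g}+\Id-\frac{\hat v\hat v^*}{\hat v^*\hat v}
\]
is a real symbol with $\Lambda\hat v=\hat g$. This means $\cB_\Lambda(\lambda)v=g$. Since $0\ne v\in X_D$ and $g$ annihilates $X_D$, the number $\lambda$ is an exponent.
\end{proof}

\subsection{Realization by elliptic systems}
We recall some facts on algebraic Riccati equations, see \cite{LR}. Let $q(p,u)=p^*ap+2\Re(p^*bu)+u^*cu$ be a positive definite Hermitian form on $\CC^k\times\CC^k$. The equation
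\begin{align}\label{riccati}
\min_p\big[q(p,u)+2\Re(p^*\Lambda u)\big]=0\ \ \text{for all }u,\qquad\text{i.e.,}\qquad c=(\Lambda+b)^*a^{-1}(\Lambda+b),
\end{align}
has exactly one positive definite solution $\Lambda=\Lambda[q]$. The spectrum of $V=a^{-1}(\Lambda+b)$ lies in the open right half-plane. The function $u(t)=e^{-tV}u_0$ minimizes $\int_0^\infty q(\dot u,u)\,dt$ for given $u_0$, and it satisfies $-(a\dot u+bu)=\Lambda u$. The linearization of (\ref{riccati}) with respect to $\Lambda$ is the Lyapunov operator $Y\mapsto-(V^*Y+YV)$, which is invertible. In particular, $\Lambda[q]$ depends smoothly on $q$.

For a formally positive system $A$ and $\xi\in\mathbb S^1$, let $q_\xi(p,u)=A(\eta,\bar\eta)$ with $\eta=(i\xi_1u,i\xi_2u,p)$. Then $\Lambda_A(\xi):=\Lambda[q_\xi]$ is the symbol of the Dirichlet-to-Neumann map of $A$ in $\RR^3_+$.

\begin{lemma}\label{extend}
Every exponent of $\Lambda_A$ is an eigenvalue of the pencil of $A$ in $\RR^3_+$.
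\end{lemma}
\begin{proof}
Extend $V(\xi)$ homogeneously of degree one. For smooth $v$, let $U$ be the inverse Fourier transform in $x'$ of $e^{-x_3V(\xi)}|\xi|^{-2-\lambda}\cF_\lambda v$. Then $U$ is homogeneous of degree $\lambda$, smooth on $\clos(\RR^3_+)\setminus\{0\}$, and solves the system. Its trace is $|x'|^\lambda v$, and its conormal derivative is $|x'|^{\lambda-1}\cB_{\Lambda_A}(\lambda)v$. Green's formula gives
\begin{align}\label{green}
\cA(\lambda)(U|_\Sigma,w)=\big\langle\cB_{\Lambda_A}(\lambda)v,\,w|_{\mathbb S^1}\big\rangle\qquad\text{for all }w\in H^1(\Sigma)^\ell .
\end{align}
By Prop.~\ref{translate} with $\widehat\cK=\RR^3$ and $h=-e_3$, the Dirichlet pencil in $\RR^3_+$ is invertible in $\Strip$. So $v\mapsto U|_\Sigma$ is bounded from $H^{1/2}(\mathbb S^1)$ to $H^1(\Sigma)$, and (\ref{green}) extends to all $v\in H^{1/2}(\mathbb S^1)^\ell$. Apply it to an eigenvector $v\in X_D$ and to all $w$ vanishing on $D$.
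\end{proof}

Not every symbol is of the form $\Lambda_A$. We add unknowns which have almost no stiffness in the direction $e_3$. Their elimination produces Schur complements, in the spirit of Bessmertny\u{\i}'s realization of rational matrix functions \cite{Bes}.

\begin{lemma}\label{realize}
Every exponent of a real symbol $\Lambda$ is a limit of exponents of symbols $\Lambda_A$ with $A$ formally positive.
\end{lemma}
\begin{proof}
Let $k$ be the size of $\Lambda$. For a smooth family $H(\xi)$ of real positive definite matrices of size $3k$, let $\Lambda_H(\xi)$ be the solution of (\ref{riccati}) for $q(p,u)=z^*H(\xi)z$, $z=(i\xi_1u,i\xi_2u,p)$. The map $H\mapsto\Lambda_H$ is continuous in $C^1$.\medskip

\textbf{Step 1:} $\Lambda=\Lambda_H$ for an even family $H$.

For real $z=(z_1,z_2,p)$ and $\zeta=\xi_1z_1+\xi_2z_2$, define
\[
z^TH(\xi)z:=(p+i\zeta)^*\Lambda(\xi)(p+i\zeta)+|\xi_2z_1-\xi_1z_2|^2 .
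\]
This is positive definite, and it is even in $\xi$ because $\Lambda$ is real. The corresponding form $q$ has $a=c=\Re\Lambda$ and $b=-i\Im\Lambda$, with entrywise real and imaginary parts. So $\Lambda$ solves (\ref{riccati}).\medskip

\textbf{Step 2:} $H$ is a $C^1$-limit of families $\widetilde H$ of the form
\begin{align}\label{schur}
z^*\widetilde H(\xi)z=\min_w\,Q(z,\xi_1w,\xi_2w),
\end{align}
where $Q$ is a positive definite Hermitian form with constant real coefficients.

Since $H^{1/2}$ is even, it is a $C^1$-limit of restrictions to $\mathbb S^1$ of real homogeneous matrix polynomials $P$ of even degree $2n\geq2$. So we may assume $H=P^TP$. Let $w=(w_0,\dots,w_{2n-1})$ with $w_j\in\CC^{3k}$. The relations $\xi_1w_j=\xi_2w_{j+1}$, $0\le j\le2n-2$, hold if and only if $w_j=\xi_1^j\xi_2^{2n-1-j}\omega$ for some $\omega\in\CC^{3k}$. Choose constant real linear maps $L_0,L_1$ such that, for these $w$,
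\[
L_0(\xi_1w,\xi_2w)=|\xi|^{2n}\omega,\qquad L_1(\xi_1w,\xi_2w)=P(\xi)\omega .
\]
For $\zeta=(\zeta^1,\zeta^2)$ and $t>0$, put
\[
\rho(z,\zeta)=\big((\zeta^1_j-\zeta^2_{j+1})_j,\ L_0\zeta-z\big),\qquad Q_t(z,\zeta)=t^{-1}|\rho(z,\zeta)|^2+|L_1\zeta|^2+t\big(|z|^2+|\zeta|^2\big).
\]
For fixed $z$ and $\xi\in\mathbb S^1$, the affine map $w\mapsto\rho(z,\xi_1w,\xi_2w)$ is injective, hence bijective. So $\rho$ can replace $w$ as the variable in (\ref{schur}). Then $Q_t$ is the sum of $t^{-1}|\rho|^2$ and a form $F$ in $(z,\rho)$ which is smooth in $(\xi,t)$, with $F_{zz}=P^TP$ at $t=0$. The minimum over $\rho$ has the matrix $F_{zz}-tF_{z\rho}(\Id+tF_{\rho\rho})^{-1}F_{\rho z}$, which tends to $H$ in $C^1$ as $t\to0$.\medskip

By Steps 1 and 2 and Lemma \ref{stable}, it remains to approximate the exponents of $\Lambda_{\widetilde H}$ for a fixed $Q$.\medskip

\textbf{Step 3:} For $\mu>0$, consider the formally positive system
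\[
A_\mu[(u,w)]:=Q\big((\partial_1u,\partial_2u,\partial_3u),\partial_1w,\partial_2w\big)+\mu^2|\partial_3w|^2 .
\]
We look for its symbol in the form
\begin{align}\label{ansatz}
\Lambda_{A_\mu}=\begin{pmatrix}\Lambda_1&\mu\Lambda_2\\ \mu\Lambda_2^*&\mu\Lambda_3\end{pmatrix}
\end{align}
with Hermitian $\Lambda_1,\Lambda_3$. Carrying out the minimization over the variable that stands for $\partial_3w$, equation (\ref{riccati}) becomes $S(u,w)=|\Lambda_2^*u+\Lambda_3w|^2$, where
\[
S(u,w):=\min_p\Big[Q\big((i\xi_1u,i\xi_2u,p),i\xi_1w,i\xi_2w\big)+2\Re\,p^*(\Lambda_1u+\mu\Lambda_2w)\Big].
\]
In terms of the blocks $S_{ij}$ of the Hermitian form $S$, it suffices to solve
\begin{align}\label{three}
S_{11}-S_{12}S_{22}^{-1}S_{21}=0,\qquad\Lambda_2=S_{12}S_{22}^{-1/2},\qquad\Lambda_3=S_{22}^{1/2}.
\end{align}
At $\mu=0$, we have $S_{22}>0$, and $S$ does not depend on $\Lambda_2,\Lambda_3$. By (\ref{schur}), the first equation is then the Riccati equation for $\Lambda_1=\Lambda_{\widetilde H}$. So (\ref{three}) has a solution at $\mu=0$. Its linearization is block triangular, with the Lyapunov operator and two identities on the diagonal. By the implicit function theorem, the solution continues to small $\mu$, smoothly in $(\xi,\mu)$.

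Multiply the right-hand side of (\ref{ansatz}) from both sides by $\diag(\Id,\mu^{-1/2}\Id)$. As $\mu\to0$, the product tends in $C^1$ to the symbol $\diag(\Lambda_{\widetilde H},\Lambda_3|_{\mu=0})$. In particular, the matrix in (\ref{ansatz}) is positive definite for small $\mu$, so it is indeed $\Lambda_{A_\mu}$. Constant invertible factors do not change the exponents, and every exponent of $\Lambda_{\widetilde H}$ is an exponent of the block diagonal limit. Lemma \ref{stable} completes the proof.
\end{proof}

Lemmas \ref{symbol}, \ref{extend} and \ref{realize} together show the following result.

\begin{proposition}\label{halfspace}
Assume (\ref{alternate}). Then every $\lambda\in(-\frac12,0)$ is a limit of eigenvalues of formally positive systems in $\RR^3_+$.
\end{proposition}

\section{Analysis of the model problem in linear elasticity}\label{secelast}
The systems constructed so far may have many components. We now restrict to elasticity tensors and choose the polygon instead. Polygons $G$ are said to \textit{concentrate} at three given points if their normalized area measures converge weakly to the mean of the three Dirac masses. Simply connected examples are obtained by joining three small squares of equal size by two corridors of much smaller area. They can be chosen in a compact subset of any open convex set containing the three points.

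\subsection{Dirichlet boundary conditions}
\begin{proposition}\label{elastD}
There are simply connected polygons and elasticity tensors
\[
|e|^2+\mu^{-1}\big(\eps^{-1}|\operatorname{tr}e|^2+|e_{11}-e_{22}|^2\big),\qquad\eps,\mu>0,
\]
with Dirichlet eigenvalues arbitrarily close to $-\frac12$.
\end{proposition}
\begin{proof}
Let $\clos(G)\subset\{y_1,y_2>0\}$. For $\sigma=(p,q)$, put
\[
g=\cD\sigma:=\big(\partial_1(p+q),\ \partial_2(p-q),\ \partial_3p\big),\qquad\text{so that}\qquad\cD^Tu=(\operatorname{tr}e,\ e_{11}-e_{22}).
\]
Then
\[
2\partial_1\partial_2q=\partial_2g_1-\partial_1g_2,\qquad\partial_1\partial_3q=\partial_3g_1-\partial_1g_3,\qquad\partial_2\partial_3q=\partial_2g_3-\partial_3g_2 .
\]
If $\sigma$ is homogeneous of degree $d$, Euler's identity gives $x_i\partial_i^2q=(d-1)\partial_iq-\sum_{j\ne i}x_j\partial_i\partial_jq$. Hence $\|\nabla^2q\|_{-2}\le C(\|g\|_{-1}+\|q\|_{-1})$. Applying (\ref{necas}) twice to $q$ and then once to $p$, we obtain the estimate in Prop.~\ref{reduce} ii). If $g=0$, the same identities show that $\partial_iq$ is a multiple of $x_i^{d-1}$. So the modes are
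\[
q=c_1x_1^d+c_2x_2^d+c_3x_3^d,\qquad p=c_2x_2^d-c_1x_1^d,\qquad c\in\CC^3 .
\]
For $B=\diag(\eps,1)$ and $\eps\to0$, the matrix $M(\lambda)$ tends to $M_0(\lambda)=\big(\int_Gx_i^{\kappa'}x_j^\kappa\,dy\big)_{i,j}$, where $x=(y,1)$.

Choose three distinct points $P_1,P_2,P_3$ on the curve $y_1^{-3/2}+y_2^{-3/2}=1$. Let $E(d)$ be the matrix whose rows are the values of $(y_1^d,y_2^d,1)$ at these points. Then $\det E(-\frac32)=0$. The points are not collinear, because $y_1^{-3/2}+y_2^{-3/2}$ is strictly convex, so $\det E(1)\ne0$. As $G$ concentrates at the three points,
\[
3|G|^{-1}M_0(\lambda)\to E(\kappa')^TE(\kappa)
\]
locally uniformly in $\lambda$. The determinant of the limit has an isolated zero at $\lambda=-\frac12$. By Hurwitz's theorem, we can choose first $G$ and then $\eps$ such that $\det M$ has an isolated zero as close to $-\frac12$ as desired. Prop.~\ref{reduce} ii) with $A_0[u]=|e(u)|^2$ gives the result.
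\end{proof}

\subsection{Materials with cubic symmetry}
For the other boundary conditions, we use the elasticity tensors
\begin{align}\label{cubic}
A_\mu[u]:=4|\operatorname{tr}e|^2+16\big(|e_{12}|^2+|e_{13}|^2+|e_{23}|^2\big)+\mu|e|^2=|\cD u|^2+\mu|e|^2,\qquad\mu>0 .
\end{align}
Here $\cD u:=\big(\partial_{a_m}(a_m\cdot u)\big)_{m=1}^4$ collects the strains along the four space diagonals
\[
a_1=(1,1,1),\quad a_2=(1,-1,-1),\quad a_3=(-1,1,-1),\quad a_4=(-1,-1,1).
\]
The six planes spanned by two of the $a_m$ are the planes $x_i=\pm x_j$. The cone $\mathcal W:=\{x_3>x_2>|x_1|\}$ is a component of their complement. In the following, $(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$, and $e_1,e_2,e_3$ is the standard basis.

\begin{lemma}\label{modes}
Let $\clos(G)\times\{1\}\subset\mathcal W$ and $\Re d<0$. Then $\|u\|_1\le C(\|\cD u\|_0+\|u\|_0)$ for all $u$ homogeneous of degree $d$. A basis of modes $\Phi_d$ is given by the six plane waves
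\begin{align}\label{waves}
(e_i\mp e_j)\,|x_i\pm x_j|^d .
\end{align}
\end{lemma}
\begin{proof}
Write $D_m=\partial_{a_m}$, $w_m=a_m\cdot u$ and $g_m=D_mw_m$. Then $\sum w_m=0$ and $\sum D_m=0$. The function $z=D_3D_4w_1$ satisfies
\[
D_1z=D_3D_4g_1,\qquad D_2z=-D_3D_4g_2-D_2D_4g_3-D_2D_3g_4,\qquad x\cdot\nabla z=(d-2)z .
\]
Since $a_1,a_2,x$ are linearly independent for $x\in\mathcal W$, (\ref{necas}) gives $\|z\|_{-1}\le C(\|g\|_0+\|u\|_0)$. The same holds for all permutations of the four indices. Because of $\sum D_m=0$, every second derivative of $u$ is a linear combination of these functions $z$ and of first derivatives of $g$. A second application of (\ref{necas}) proves the estimate.

If $g=0$, then $z$ is a multiple of $|(a_1\times a_2)\cdot x|^{d-2}$, and $D_3D_4w_2=-z$. So six constants, one for each pair of indices, determine $\nabla^2u$ and hence $u$. Conversely, the waves (\ref{waves}) have diagonal and trace-free strain, so they solve $\cD u=0$. For each wave, the only nonzero constant is the one belonging to its plane $x_i\pm x_j=0$. Hence the waves form a basis.
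\end{proof}

\subsection{Neumann boundary conditions}
\begin{proposition}\label{elastN}
There are simply connected polygons and tensors (\ref{cubic}) with Neumann eigenvalues arbitrarily close to $-\frac12$.
\end{proposition}
\begin{proof}
The strain of a general mode of degree $\lambda$ is
\[
\lambda\diag(f_3-f_2,\ f_1-f_3,\ f_2-f_1),\qquad f_k=c_k^+|x_i+x_j|^\kappa+c_k^-|x_i-x_j|^\kappa .
\]
Consider the three rays in $\mathcal W$ through $(\pm1,2,3)$ and $(0,1,t)$, where $t\approx1.84$ is defined by
\[
t^{-3/2}=\frac{4^{-3/2}+2^{-3/2}}{3^{-3/2}+1}.
\]
Let $E(\kappa)$ be the $6\times6$ matrix which maps $(c_k^\pm)$ to the values of $f_1-f_2$ and $f_2-f_3$ at the points of these rays with $x_3=1$.

For $\kappa=1$, each $f_k$ is a linear form which does not depend on $x_k$. The rays are linearly independent, since $t\neq\frac32$. So $E(1)c=0$ implies that the three forms coincide, and thus vanish. Hence $\det E(1)\ne0$.

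For $\kappa=-\frac32$, choose $c_2^+=c_2^-$ and $c_3^+=c_3^-$ such that $f_2=f_3=1$ at $(\pm1,2,3)$. By the definition of $t$, we also have $f_2=f_3$ at $(0,1,t)$. The function $f_1$ does not depend on $x_1$. Its values at $(x_2,x_3)=(2,3)$ and $(1,t)$ can be prescribed, since $\frac{t+1}{t-1}\ne5$. Hence $\det E(-\frac32)=0$.

Let $G$ concentrate at the three points. For $A_1[u]=|e(u)|^2$, the matrix in Prop.~\ref{reduce} i) satisfies $|G|^{-1}M(\lambda)\to\lambda\lambda'E(\kappa')^TCE(\kappa)$ with a constant positive definite matrix $C$. Hurwitz's theorem and Prop.~\ref{reduce} i) give the result.
\end{proof}

\subsection{Mixed boundary conditions}
Here the eigenvalue is produced by two narrow clamped faces. Slender cones carrying Dirichlet conditions are a classical source of examples, see \cite{MNP}. We need a mode which vanishes on two rays. The following lemma is proved in Appendix \ref{appdet}.

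\begin{lemma}\label{tworays}
There are distinct $P_1,P_2\in\mathcal W\cap\{x_3=1\}$ such that the determinant of the $6\times6$ matrix $E(\lambda):c\mapsto\big(\Phi_\lambda(P_1)c,\Phi_\lambda(P_2)c\big)$ has an isolated zero $\lambda_0$ with $\Re\lambda_0=-\frac12$.
\end{lemma}

Let $G_0$ be a triangle with $\clos(G_0)\times\{1\}\subset\mathcal W$ which has $P_1$ and $P_2$ as vertices. Cut off its images under the homotheties with ratio $\eps<\frac12$ and centers $P_1$, $P_2$. The remainder $G_\eps$ is a convex pentagon. We impose Dirichlet conditions on the two new sides and Neumann conditions on the other three.

\begin{proposition}\label{elastM}
For suitable $\eps$ and $\mu$, the tensor (\ref{cubic}) has an eigenvalue arbitrarily close to $\lambda_0$ in the cone over $G_\eps$.
\end{proposition}
\begin{proof}
Let $X=H^1(G_0)^3$, and let $X_\eps$ be the subspace of functions vanishing on the two small triangles. This is the form domain for $G_\eps$. Let $T(\lambda)$ be the pencil of $|\cD u|^2$ on $X$. By Lemma \ref{stable}, applied for $\mu\to0$, it suffices to show the following: near $\lambda_0$, the restriction of $T$ to $X_\eps\times X_\eps$ is a Fredholm family, and it has isolated eigenvalues which tend to $\lambda_0$ as $\eps\to0$.

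Choose a bounded linear map $\pi:X\to\CC^6$ with $\pi\Phi_{\lambda_0}=\Id$. Put $\bar\pi w=\overline{\pi\bar w}$ and
\[
\widetilde T(\lambda)(v,w):=T(\lambda)(v,w)+\pi v\cdot\bar\pi w .
\]
Since $\lambda_0'=\bar\lambda_0$, we have $\widetilde T(\lambda_0)(v,\bar v)=\|\cD v\|_0^2+|\pi v|^2$. This is coercive by Lemma \ref{modes} and compactness. So there is a closed disc $U$ around $\lambda_0$ in which $\Re\widetilde T(\lambda)(v,\bar v)\ge c\|v\|_1^2$, and in which $\pi\Phi_\lambda$ and $\bar\pi\Phi_{\lambda'}$ are invertible. This gives the Fredholm property.

For $\lambda\in U$ and $\phi\in X$, let $H\phi\in\phi+X_\eps$ be the unique element such that $\widetilde T(\lambda)(H\phi,\cdot)$ vanishes on $X_\eps$. The form $b_\lambda(\phi,\psi):=\widetilde T(\lambda)(H\phi,\psi)$ is well-defined on $X/X_\eps$ and holomorphic in $\lambda$. In terms of the quotient norm $|\cdot|_\eps$, we have, uniformly in $\eps$ and $\lambda$,
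\begin{align}\label{bbounds}
|b_\lambda(\phi,\psi)|\le C|\phi|_\eps|\psi|_\eps,\qquad\Re b_\lambda(\phi,\bar\phi)\ge c|\phi|_\eps^2 .
\end{align}

\textbf{Claim 1:} The eigenvalues in $U$ are the zeros of $\det M_\eps$, where $M_\eps(\lambda)(c,c')=b_\lambda(\Phi_\lambda c,\Phi_{\lambda'}c')$.

As $T(\lambda)(\cdot,\Phi_{\lambda'}c')=0$, we have $M_\eps(\lambda)(c,c')=\pi H\Phi_\lambda c\cdot\bar\pi\Phi_{\lambda'}c'$. So $M_\eps(\lambda)$ is singular if and only if $\pi H\Phi_\lambda c=0$ for some $c\ne0$. In that case, $v=\Phi_\lambda c-H\Phi_\lambda c\in X_\eps$ satisfies $\pi v\ne0$, and $T(\lambda)(v,\cdot)$ vanishes on $X_\eps$. Conversely, let $v\in X_\eps$ be an eigenvector. Then $\pi v\ne0$ by coercivity of $\widetilde T$. Choose $c$ with $\pi\Phi_\lambda c=\pi v$. Then $H\Phi_\lambda c=\Phi_\lambda c-v$, so $\pi H\Phi_\lambda c=0$.\medskip

\textbf{Claim 2:} $\det M_\eps$ has isolated zeros which tend to $\lambda_0$.

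Let $\chi_1,\chi_2$ be fixed cut-off functions with disjoint supports, equal to $1$ near $P_1$ and $P_2$, respectively. Put $L=\log(1/\eps)$. The usual estimate for the capacity of a small set in the plane shows that $|\chi_1\alpha_1+\chi_2\alpha_2|_\eps^2$ is comparable to $L^{-1}(|\alpha_1|^2+|\alpha_2|^2)$ for $\alpha_1,\alpha_2\in\CC^3$. A smooth function vanishing at $P_1$ and $P_2$ has quotient norm $O(\eps)$, as one sees by cutting it off at scale $\eps$. We decompose $\Phi_\lambda$ and $\Phi_{\lambda'}$ accordingly. By (\ref{bbounds}),
\[
LM_\eps(\lambda)=E(\lambda')^TC_\eps(\lambda)E(\lambda)+O\big(\eps\sqrt L\big),
\]
where $C_\eps$ is holomorphic and uniformly bounded, and $C_\eps+C_\eps^*\ge c\Id$. In particular, $|\det C_\eps|$ is bounded below in $U$. Claim 2 follows from Lemma \ref{tworays} and Rouch\'e's theorem on small circles around $\lambda_0$.
\end{proof}

\section{Regularity results for the model problem}\label{secmain}
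We now collect the main results. In the first two theorems, $\mathcal E$ denotes the set of all $\lambda\in\Strip$ which are eigenvalues of some formally positive system, for the given cone and the given boundary conditions.

\subsection{Dirichlet and Neumann boundary conditions}
\begin{theorem}\label{mainpure}
Consider the cone over a polygon $G$, with either Dirichlet or Neumann boundary conditions.
\begin{enumerate}[label=\roman*)]
\item If $\clos(G)$ is star-shaped, then no admissible system has an eigenvalue in $\Strip$.
\item If $\clos(G)$ is not star-shaped, then $[-1,0]\subset\clos(\mathcal E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) Let $z_0$ be a star center. Translation by $t(z_0,1)$, $t>0$, maps $\clos(\cK_G)$ into itself, and hence also its interior $\cK_G$. Apply Prop.~\ref{translate} with $\widehat\cK=\cK_G$ and $h=(z_0,1)$ in the Neumann case, and with $\widehat\cK=\RR^3$ and $h=-(z_0,1)$ in the Dirichlet case.

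ii) After a linear change of variables, $0\in G$. Lemmas \ref{polysystem} and \ref{poly} give $(-1,-\frac12)\subset\clos(\mathcal E)$. The symmetry $\lambda\mapsto\lambda'$ gives the rest.
\end{proof}

\subsection{Mixed boundary conditions}
\begin{theorem}\label{mainmixed}
Consider the cone over a convex polygon $G$ with mixed boundary conditions. Let $n\in\{2,4,6,\dots\}$ be the number of edges at which the boundary condition changes.
\begin{enumerate}[label=\roman*)]
\item If $n=2$, then no admissible system has an eigenvalue with $-1\le\Re\lambda\le0$.
\item If $n\ge4$, then $[-1,0]\subset\clos(\mathcal E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) The outer normals $\nu_j$ of the faces span the edges of the polar cone, in the same cyclic order. The Dirichlet faces are consecutive, so a plane through the origin separates their normals strictly from the others. That is, there is $h$ with $h\cdot\nu_j>0$ for the Dirichlet faces and $h\cdot\nu_j<0$ for the Neumann faces. Apply Prop.~\ref{translate}, where $\widehat\cK$ is the intersection of the half-spaces $\nu_j\cdot x<0$ over the Neumann faces.

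ii) Choose four sides of $G$ which carry, in cyclic order, Dirichlet, Neumann, Dirichlet and Neumann conditions. The segment joining the midpoints of the two Dirichlet sides crosses the corresponding segment for the Neumann sides at a point of $G$. After a linear change of variables, this point is $0$. Then $\cK_G=\{x_3>\phi(x')\}$, where $\phi$ is the Minkowski functional of $G$. The projection of $\Gamma_D$ to the plane $x_3=0$ is a union of sectors which satisfies (\ref{alternate}).

Let $\lambda_*\in(-\frac12,0)$. By Prop.~\ref{halfspace}, a formally positive system $A$ has an eigenvalue close to $\lambda_*$ for the projected problem in $\RR^3_+$. The map $x\mapsto(x',x_3+\eps\phi(x'))$ is bi-Lipschitz and homogeneous, and it takes $\RR^3_+$ onto $\cK^\eps=\{x_3>\eps\phi(x')\}$. It transforms the model problem for $A$ in $\cK^\eps$ into a problem in $\RR^3_+$ whose coefficients are homogeneous of degree zero and equal to $A+O(\eps)$ in $L^\infty$. The corresponding pencils (\ref{pencil}) converge in norm as $\eps\to0$. By Lemma \ref{stable}, $A$ has an eigenvalue close to $\lambda_*$ in $\cK^\eps$ for small $\eps$. Finally, $x\mapsto(x',x_3/\eps)$ maps $\cK^\eps$ onto $\cK_G$ and respects the boundary conditions. So $\lambda_*\in\clos(\mathcal E)$, and the symmetry $\lambda\mapsto\lambda'$ completes the proof.
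\end{proof}

\subsection{Linear elasticity}
\begin{theorem}\label{mainelast}
Let $\delta>0$. In each of the following cases, there are a polygon $G$ and an elasticity tensor such that the pencil in $\cK_G$ has an eigenvalue with $-\frac12<\Re\lambda<-\frac12+\delta$:
\begin{enumerate}[label=\roman*)]
\item Dirichlet boundary conditions, with $G$ simply connected.
\item Neumann boundary conditions, with $G$ simply connected and a material of cubic symmetry.
\item Mixed boundary conditions, with $G$ a convex pentagon, two clamped faces, and a material of cubic symmetry.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{elastD}, \ref{elastN} and \ref{elastM} give an eigenvalue $\lambda$ with $|\Re\lambda+\frac12|<\delta$. It does not lie on the line $\Re\lambda=-\frac12$, so either $\lambda$ or $\lambda'$ has the required property.
\end{proof}

It remains to show that such singularities are excited by smooth data. The argument is the usual one with a dual singular function. Consider the pyramid $\Omega=\cK_G\cap\{x_3<1\}$, whose base may be clamped or free. Let $X_\Omega\subset H^1(\Omega)^\ell$ be the corresponding form domain, and put $a(u,w)=\int_\Omega A(\nabla u,\nabla w)\,dx$.

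\begin{theorem}\label{mainload}
Let $A$ be admissible, with an eigenvalue $\lambda$ in $\cK_G$ such that $\Re\lambda=-\beta\in(-\frac12,0)$. Then there are a real $f\in C_0^\infty(\Omega)^\ell$ and a solution $u\in X_\Omega$ of
\begin{align}\label{bvp}
a(u,w)=\int_\Omega f\cdot w\,dx\qquad\text{for all }w\in X_\Omega
\end{align}
such that $u\notin L^q(\Omega)$ for $q>3/\beta$ and $u\notin W^{1,p}(\Omega)$ for $p>3/(1+\beta)$.

In particular, let $p>2$ and $q>6$ be given. In each of the situations of Theorem \ref{mainpure} ii), Theorem \ref{mainmixed} ii) and Theorem \ref{mainelast}, there is an example with $u\notin W^{1,p}(\Omega)$ and $u\notin L^q(\Omega)$.
\end{theorem}
\begin{proof}
Let $u'$ solve the model problem with the exponent $\lambda'$, where $\Re\lambda'=\beta-1$. Let $\chi$ be a cut-off function which equals $1$ near the apex and vanishes near the base. Let $\eta_\eps$ vanish on $B_\eps$ and equal $1$ outside $B_{2\eps}$, with $|\nabla\eta_\eps|\le C/\eps$. By (\ref{weak}), the bounded functional $F(w)=a(\chi u',\eta_\eps w)$ on $X_\Omega$ does not depend on $\eps$ if $\eps$ is small. The kernel $\mathcal R$ of $a$ consists of affine functions with $A[w]=0$. For $w\in\mathcal R$ we have $F(w)=O(\eps^\beta)$, so $F(w)=0$. By Korn's inequality, there is $z\in X_\Omega$ with $a(z,\cdot)=F$.

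The function $\zeta=\chi u'-z$ belongs to $L^2$ but not to $H^1$, so $\zeta\notin\mathcal R$. Hence there is a real $f\in C_0^\infty(\Omega)^\ell$, orthogonal to $\mathcal R$, with $\int f\cdot\zeta\ne0$. Let $u$ solve (\ref{bvp}). For small $\eps$,
\begin{align*}
\int_\Omega f\cdot\zeta&=a(u,\eta_\eps\chi u')-a(\chi u',\eta_\eps u)\\
&=\int_\Omega A(\nabla u,u'\otimes\nabla\eta_\eps)-A(\nabla u',u\otimes\nabla\eta_\eps).
\end{align*}
Caccioppoli's inequality gives $\int_{\Omega\cap B_{2\eps}}A[u]\le C\eps^{-2}\int_{\Omega\cap B_{4\eps}}|u|^2$. So the right-hand side is at most $C\eps^{\beta-3/2}\|u\|_{L^2(\Omega\cap B_{4\eps})}$ in modulus. If $u\in L^q$ with $q>3/\beta$, this is $O(\eps^{\beta-3/q})$ and tends to zero, a contradiction. The statement on $W^{1,p}$ follows from Sobolev's embedding. For the last statement, choose $\beta$ close to $\frac12$.
\end{proof}

\section{Summary and comments}\label{secsummary}
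Bounds on the exponents which are independent of the system, as known for plane angles, exist at a vertex only under a geometric condition. For pure boundary conditions on a pyramid and for mixed boundary conditions on a convex pyramid, this condition is the existence of a translation as in Prop.~\ref{translate}. If it fails, no strip around the line $\Re\lambda=-\frac12$ is free of eigenvalues for all systems.

\subsection{The exponent $p>3$}
In the $W^{1,p}$-theory for polyhedra \cite{MR}, a vertex with mixed boundary conditions is compatible with some $p>3$ if its pencil has no eigenvalues in $\clos(\Strip)$. By Theorem \ref{mainmixed} i), this holds for every elasticity tensor at every convex vertex with two changes. In particular, it holds at every convex vertex with three faces and mixed boundary conditions. By Theorem \ref{mainelast} iii), it can fail with five faces.

\subsection{Dependence on the coefficients}
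For a fixed system and a fixed cone, some strip around $\Re\lambda=-\frac12$ is free of eigenvalues, so the results are consistent with \cite{HMW}. The elasticity tensors in Section \ref{secelast} are strongly anisotropic. The proofs of Lemmas \ref{poly} and \ref{symbol} are indirect and give no bound on the size of the systems.

\subsection{Open cases}
For a convex cone with four faces and alternating boundary conditions, Theorem \ref{mainmixed} provides formally positive systems with eigenvalues in $\Strip$. We do not know whether there is an elasticity tensor with this property. We also do not know whether the condition of Prop.~\ref{translate} is necessary for cones which are not contained in a half-space, or for all nonconvex cones with mixed boundary conditions.

\appendix
\section{A mode vanishing on two rays}\label{appdet}
\begin{proof}[Proof of Lemma \ref{tworays}]
For six numbers $t_k^\pm$, consider the equations
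\begin{align}\label{six}
\sum_{k,\pm}c_k^\pm(e_i\mp e_j)=0,\qquad\sum_{k,\pm}t_k^\pm c_k^\pm(e_i\mp e_j)=0 .
\end{align}
The solutions of the first equation are $c_k^\pm=\frac12(z_i\pm z_j)$ with $z\in\CC^3$. Put $s_k=\frac12(t_k^++t_k^-)$ and $d_k=\frac12(t_k^+-t_k^-)$. The second equation becomes
\[
\sum_ks_k(z_ie_i-z_je_j)+d_k(z_je_i-z_ie_j)=0 .
\]
Its matrix is the sum of $\diag(s_3-s_2,s_1-s_3,s_2-s_1)$ and a skew-symmetric matrix with entries $\pm d_k$. The determinant equals
\[
\Delta(t)=t_1^+t_1^-(s_2-s_3)+t_2^+t_2^-(s_3-s_1)+t_3^+t_3^-(s_1-s_2).
\]
So (\ref{six}) has a nontrivial solution if and only if $\Delta(t)=0$. For $\alpha,\beta,\gamma>0$, put
\[
\rho_1^\pm=e^{\gamma\pm2\alpha},\qquad\rho_2^\pm=e^{-\gamma\pm2\beta},\qquad\rho_3^\pm=e^{\pm\gamma}.
\]
Substituting $t_k^\pm=(\rho_k^\pm)^\lambda$ gives $\Delta=2\sinh(\lambda\gamma)F(\lambda)$ with the even function
\[
F(\lambda)=\cosh(2\lambda\alpha)+\cosh(2\lambda\beta)-\cosh(2\lambda\gamma)-1 .
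\]
Define $\alpha_0,\gamma_0>0$ by $\cosh\alpha_0=5$ and $\cosh\gamma_0=7$.\medskip

\textbf{Claim 1:} Arbitrarily close to $(\alpha_0,\alpha_0,\gamma_0)$, there is $(\alpha,\beta,\gamma)$ such that $F(1)=0$ and $F$ has a zero with real part $-\frac12$.

The condition $F(1)=0$ means $(\sinh^2\alpha+\sinh^2\beta)/\sinh^2\gamma=1$. It holds at $(\alpha_0,\alpha_0,\gamma_0)$, where the quotient has a negative radial derivative because $\alpha_0<\gamma_0$. So every nearby ray from the origin contains a nearby solution, which depends continuously on the ray. Choose integers $m_n,l_n\to\infty$ with $m_n/l_n\to\alpha_0/\gamma_0$. For large $n$, we obtain a continuous function $\omega=\omega_n(\theta)>0$ of $\theta\in[-\pi,\pi]^2$ such that
\[
(\alpha,\beta,\gamma)=\omega^{-1}\big(2\pi m_n+\theta_1,\ 2\pi m_n+\theta_2,\ 2\pi l_n\big)
\]
satisfies $F(1)=0$ and tends to $(\alpha_0,\alpha_0,\gamma_0)$, uniformly in $\theta$. For these parameters,
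\[
F\Big(\frac{1+i\omega}2\Big)\to\cosh(\alpha_0+i\theta_1)+\cosh(\alpha_0+i\theta_2)-8
\]
uniformly in $\theta$. The limit vanishes at $\theta_1=-\theta_2=\arccos\frac45$. Its partial derivatives at this point are $i\big(\frac45\sqrt{24}\pm3i\big)$, which are linearly independent over $\RR$. By the stability of the mapping degree, $F(\frac{1+i\omega}2)=0$ for some $\theta$ if $n$ is large. Since $F$ is even, Claim 1 follows.\medskip

Fix such parameters. We may assume that $\gamma>\alpha,\beta$ and that the six numbers $\rho_k^\pm$ are distinct, since this holds at $(\alpha_0,\alpha_0,\gamma_0)$. In particular, $F$ is not identically zero.\medskip

\textbf{Claim 2:} There are $P_1,P_2\in\RR^3$ outside the six planes $x_i=\pm x_j$ such that
\begin{align}\label{ratios}
(e_i\pm e_j)\cdot P_2=\rho_k^\pm\,(e_i\pm e_j)\cdot P_1\qquad\text{for all }k,\pm .
\end{align}

Up to signs, the matrix of (\ref{ratios}) is the transpose of the matrix of (\ref{six}) for $t_k^\mp=\rho_k^\pm$. It is singular, because $\Delta$ is symmetric in $t_k^+,t_k^-$ and $F(1)=0$. Let $(P_1,P_2)\ne0$ be a solution. If one of the points lies on a plane $x_i=\pm x_j$, then so does the other. On that plane, the forms $x_k\pm x_i$ agree with the forms $x_j\pm x_k$ up to sign and order. As the ratios $\rho$ are distinct, these four forms vanish at $P_1$ and $P_2$. Then $P_1=P_2=0$, a contradiction. This proves Claim 2.\medskip

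The ratios in (\ref{ratios}) are positive and distinct. So $P_1$ and $P_2$ lie on different rays in one component of the complement of the six planes. After scaling its columns, $E(\lambda)$ is the matrix of (\ref{six}) for $t_k^\pm=(\rho_k^\pm)^\lambda$. Hence $\det E$ has the same zeros as $\sinh(\lambda\gamma)F(\lambda)$. Signed permutations of the coordinates permute the waves (\ref{waves}) up to sign, and they act transitively on the components. So we may assume $P_1,P_2\in\mathcal W$. Scaling each point to $x_3=1$ does not change the zeros of $\det E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} C.~Amrouche and V.~Girault, Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, \textit{Czechoslovak Math. J.} 44 (1994), 109--140.
\bibitem{Bes} M.~F.~Bessmertny\u{\i}, On realizations of rational matrix functions of several complex variables, \textit{Oper. Theory Adv. Appl.} 134 (2002), 157--185.
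\bibitem{Dau} M.~Dauge, \textit{Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{DG} E.~De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico, \textit{Boll. Un. Mat. Ital.} (4) 1 (1968), 135--137.
\bibitem{Ebm} C.~Ebmeyer, Mixed boundary value problems for nonlinear elliptic systems in $n$-dimensional Lipschitzian domains, \textit{Z. Anal. Anwend.} 18 (1999), 539--555.
\bibitem{GS} I.~C.~Gohberg and E.~I.~Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \textit{Math. USSR-Sb.} 13 (1971), 603--625.
\bibitem{HKR} R.~Haller-Dintelmann, H.-C.~Kaiser and J.~Rehberg, Elliptic model problems including mixed boundary conditions and material heterogeneities, \textit{J. Math. Pures Appl.} 89 (2008), 25--48.
\bibitem{HMW} R.~Haller-Dintelmann, H.~Meinlschmidt and W.~Wollner, Higher regularity for solutions to elliptic systems in divergence form subject to mixed boundary conditions, \textit{Ann. Mat. Pura Appl.} 198 (2019), 1227--1241.
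\bibitem{KM88} V.~A.~Kozlov and V.~G.~Maz'ya, Spectral properties of the operator bundles generated by elliptic boundary-value problems in a cone, \textit{Funct. Anal. Appl.} 22 (1988), 114--121.
\bibitem{KM92} V.~A.~Kozlov and V.~G.~Maz'ya, On the spectrum of an operator pencil generated by the Neumann problem in a cone, \textit{St. Petersburg Math. J.} 3 (1992), 333--353.
\bibitem{KMR} V.~A.~Kozlov, V.~G.~Maz'ya and J.~Rossmann, \textit{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}, Amer. Math. Soc., 2001.
\bibitem{LR} P.~Lancaster and L.~Rodman, \textit{Algebraic Riccati Equations}, Oxford University Press, 1995.
\bibitem{MNP} V.~G.~Maz'ya, S.~A.~Nazarov and B.~A.~Plamenevskii, Absence of De Giorgi-type theorems for strongly elliptic equations with complex coefficients, \textit{J. Soviet Math.} 28 (1985), 726--734.
\bibitem{MP} V.~G.~Maz'ya and B.~A.~Plamenevskii, The first boundary value problem for classical equations of mathematical physics in domains with piecewise-smooth boundaries I (in Russian), \textit{Z. Anal. Anwend.} 2 (1983), 335--359.
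\bibitem{MR} V.~G.~Maz'ya and J.~Rossmann, \textit{Elliptic Equations in Polyhedral Domains}, Amer. Math. Soc., 2010.
\bibitem{Nec} J.~Ne\v{c}as, Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives, in \textit{\'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 1966.
\bibitem{Nic} S.~Nicaise, About the Lam\'e system in a polygonal or a polyhedral domain and a coupled problem between the Lam\'e system and the plate equation I: Regularity of the solutions, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 19 (1992), 327--361.
\bibitem{Sav} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \textit{J. Funct. Anal.} 152 (1998), 176--201.
\bibitem{Sou} J.~Sou\v{c}ek, Singular solutions to linear elliptic systems, \textit{Comment. Math. Univ. Carolin.} 25 (1984), 273--281.
\bibitem{Tso} M.~Tsopanopoulos, Spectral bounds for the operator pencil of an elliptic system in an angle, arXiv:2412.11858.
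\end{thebibliography}

\end{document}
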